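# When is a random string graph an intersection graph of plane convex sets?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Pach, Reed and Yuditsky proved that almost every string graph can be partitioned into five cliques, two of which have no edge between them, and is therefore an intersection graph of plane convex sets. This is the case $p=1/2$ of a question about $G(n,p)$ conditioned to be a string graph. We find the exact threshold for that question: it is the real root $p_0=0.3176\ldots$ of $p=(1-p)^3$. For $p>p_0$, the conditioned graph can be partitioned into boundedly many cliques with a planar adjacency pattern, so it is an intersection graph of convex sets. For $p<p_0$, it consists of two cliques and a sparse graph, and has no convex representation. We also find the threshold $p_1=0.417\ldots$ for the five-clique structure. All exceptional probabilities are exponentially small.

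## 1. Overview

A *string graph* is the intersection graph of finitely many curves in the plane. We call a graph *convex* if it is the intersection graph of finitely many plane convex sets. Every convex graph is a string graph, but the converse is false.

A *cover of $G$ modelled on $H$* is a partition of $V(G)$ into possibly empty cliques $V_i$, $i\in V(H)$, such that no edge joins $V_i$ to a different part $V_j$ unless $ij\in E(H)$. The cover is *planar* if $H$ is planar. Every graph with a planar cover is convex [KK, PRY]. A graph is *canonical* if it has a cover modelled on $K_5^-$, the graph $K_5$ minus an edge.

Pach and Tóth [PT] showed that there are $2^{(3/4+o(1))\binom n2}$ string graphs on $n$ labelled vertices. Janson and Uzzell [JU] found their limits of maximum entropy. Pach, Reed and Yuditsky [PRY] then proved that almost every string graph is canonical, and hence convex.

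These results concern the uniform distribution. We ask what happens when edges are weighted. Fix $p\in(0,1)$, and let $G_{n,p}$ be the random graph $G(n,p)$ conditioned to be a string graph, so that $G_{n,1/2}$ is uniform. Put
$$t=\frac{\log p}{\log(1-p)}-1 .$$
This is a decreasing function of $p$, and it vanishes at $p=1/2$. Let $p_0=0.3176\ldots$ and $p_1=0.417\ldots$ correspond to $t=2$ and $t=(\sqrt5-1)/2$, respectively. An event holds *with exponentially high probability* (w.e.h.p.) if it fails with probability $O(e^{-\epsilon n})$ for some constant $\epsilon>0$.

**Theorem 1.** *If $p>p_0$, then w.e.h.p. $G_{n,p}$ is convex. If $p<p_0$, then w.e.h.p. $G_{n,p}$ is not convex.*

We deduce this from two structure theorems.

**Theorem 2.** *Each of the following holds w.e.h.p.*

*(a) If $p>p_0$, then $G_{n,p}$ has a planar cover with at most $k(p)$ cliques, where $k(p)$ does not depend on $n$.*

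*(b) If $p>p_1$, then $G_{n,p}$ is canonical. If $p>1/2$, it can be partitioned into four cliques. If $p=1/2$, then three of the five cliques, and the union of the two nonadjacent ones, each have $n/4+O(\sqrt n)$ vertices.*

*(c) If $p<p_1$, then $G_{n,p}$ is not canonical. If $k$ is fixed and $p>p_0$ is close enough to $p_0$, then $G_{n,p}$ has no planar cover with $k$ cliques.*

The case $p=1/2$ of (b) is the main theorem of [PRY], with an exponentially small exceptional proportion in place of $o(1)$.

The *incomparability graph* of a partial order joins its incomparable pairs.

**Theorem 3.** *Let $p<p_0$, and let $J$ be a fixed incomparability graph. Then w.e.h.p. the vertex set of $G_{n,p}$ splits into two cliques of size $(1+o(1))n/(t+3)$ and a set $A$ with the following properties. The graph induced by $A$ has $O(n)$ edges, becomes an incomparability graph after deleting $O(1)$ vertices, and contains an induced copy of $J$.*

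Some incomparability graphs are not convex. Indeed, every convex graph on $m\ge2$ vertices, or its complement, contains a complete bipartite graph with $\Omega(m)$ vertices on each side [FPT]. For some incomparability graphs the corresponding quantity is only $O(m/\log m)$ [F]. Hence Theorems 2(a) and 3 imply Theorem 1.

The value of $p_0$ comes from a sharp inequality, the case $t=2$ of Theorem 4 and Lemma 8 below. Every planar graph with positive vertex weights satisfies
$$\sum_{ij\in E}x_ix_j<\sum_i x_i^2+\frac15\Big(\sum_i x_i\Big)^2 .$$

We do not decide convexity at the single point $p=p_0$, where we obtain only the rough structure, or whether $G_{n,p_1}$ is canonical.

Section 2 sets up the tools and states a rough structure theorem, which is proved in Section 3. Section 4 makes the structure exact above the threshold, and Section 5 treats $p<p_0$. Several counting lemmas are proved in the appendix.

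## 2. The rough structure of a random string graph

Bollobás and Thomason [BT] and Marchant and Thomason [MT] reduced the probability that $G(n,p)$ has a hereditary property to a quadratic optimization problem over coloured graphs. That problem has to be solved separately for each property. Perkins and van der Poel [PP] and van der Poel [P] determined the typical structure of the conditioned graph when an induced star is excluded. For the finer structure of general hereditary families at $p=1/2$, see Norin and Yuditsky [NY]. Phase transitions for partial orders with a given density of comparable pairs were studied by Dhar [D] and by Prömel, Steger and Taraz [PST].

Write $q=1-p$, $a=\log(1/p)$ and $b=\log(1/q)$, so that $a=(1+t)b$. Let $Z_n$ be the probability that $G(n,p)$ is a string graph.

A *template* is a finite graph $H$ with positive vertex weights $x_i$ of sum $1$, in which every vertex is marked *full* or *hollow*. Write $x(U)=\sum_{i\in U}x_i$ and
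$$Q(x)=2\sum_{ij\in E(H)}x_ix_j-t\sum_{i\text{ full}}x_i^2 .$$
The template defines a step graphon: $W_{ii}$ is $1$ for full $i$ and $0$ for hollow $i$, and for $i\ne j$ the value $W_{ij}$ is $p$ on edges and $0$ on non-edges.

A template is *planar* if $H$ is planar and all vertices are full. Let $F$ be the supremum of $Q$ over planar templates. A planar template attaining $F$ is *optimal*. Put $c=b(1-F)$. A fixed partition with parts of sizes $x_in$ is a cover of $G(n,p)$ modelled on $H$ with probability
$$\exp\Big(-b(1-Q(x))\tbinom n2+O(n)\Big), \tag{1}$$
where all vertices of $H$ are taken to be full. Therefore $Z_n\ge e^{-(c+o(1))\binom n2}$.

The *split template* is a triangle with two full vertices of weight $1/(t+3)$ and a hollow vertex of weight $(t+1)/(t+3)$. It has $Q=2/(t+3)$. We obtain a planar template if we replace the hollow vertex by many light, pairwise nonadjacent full vertices. We may also replace it by a long path weighted by its Perron vector, whose eigenvalue tends to $2$. This shows that
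$$F\ge \frac2{t+3},\quad\text{with strict inequality if }0<t<2. \tag{2}$$

A partition $(V_i)$ of an $n$-vertex graph is *$\eta$-close* to a template if $\big||V_i|-x_in\big|\le\eta n$ and
$$\big|e(U,U')-W_{ij}|U||U'|\big|\le\eta n^2$$
for all $i,j$ and all $U\subseteq V_i$, $U'\subseteq V_j$. Here $e(U,U')$ counts ordered adjacent pairs.

Let $\mathcal T_p$ be the set of optimal templates if $p>p_0$. If $p\le p_0$, let it consist of the split template.

**Theorem 4.** *For every $p$, we have $Z_n=e^{-(c+o(1))\binom n2}$. Given numbers $\eta_T>0$ for $T\in\mathcal T_p$, there is a finite subfamily of $\mathcal T_p$ such that, with probability $1-e^{-\Omega(n^2)}$, the graph $G_{n,p}$ has a partition that is $\eta_T$-close to some $T$ in this subfamily. Moreover:*

- *if $p\le p_0$, then $F=2/(t+3)$;*
- *if $p>1/2$, the only optimal template is $K_4$ with equal weights;*
- *if $p=1/2$, the optimal templates are this one and $K_5^-$ with weight $1/4$ on each vertex of degree four.*

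We need the following routine properties of close partitions, proved in the appendix.

**Lemma 5.** *Fix a template with at most one hollow vertex.*

*(i) Given $\beta>0$ and $s$, let $\eta$ be small and $n$ large. Let $U_1,\dots,U_s$ be sets of size at least $\beta n$, each inside a part of an $\eta$-close partition. Then there are distinct $u_l\in U_l$ inducing any prescribed graph that has edges wherever $W=1$ and non-edges wherever $W=0$.*

*(ii) Given $\zeta>0$, let $\eta$ be small and $n$ large. Fix a graph on $[n]\setminus S$, where $|S|\le2$. The $\eta$-close partitions of its extensions to $[n]$ have at most $e^{\zeta n}$ restrictions to $[n]\setminus S$.*

*(iii) Fix part sizes $(x_i+o(1))n$. Consider partitions of $G(n,p)$ in which full parts are cliques, nonadjacent parts have no edge between them, and the hollow part induces a member of a given family of graphs with $o(n^2)$ edges. The probability that such a partition exists is at least $e^{-o(n)}$ times their expected number.*

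Two vertex sets are *anticomplete* if they are disjoint and no edge joins them. The next lemma is the obstruction used in [PT, JU, PRY], in a more flexible form.

**Lemma 6.** *Let $K$ be a graph and $G$ a string graph. Suppose that $G$ contains a root $r_i$ for every vertex $i$ of $K$, and a path from $r_i$ to $r_j$ for every edge $ij$ of $K$. If the paths of independent edges are anticomplete, then $K$ is planar.*

*Proof.* Mark a point on the string of each root, and draw each edge of $K$ within the strings of its path. Independent edges receive disjoint curves, and this survives a perturbation into general position. Such a drawing implies planarity by the Hanani–Tutte theorem [T]. ∎

We apply Lemma 6 to variants of the *standard model* of a template with full vertices. This model has roots $r_i\in V_i$ and, for each edge $ij$, a path $r_is_{ij}s_{ji}r_j$ with $s_{ij}\in V_i$ and $s_{ji}\in V_j$. Vertices in different parts are nonadjacent unless they are consecutive on one of these paths. An individual vertex $v$ may serve as an extra root. It is *attached* to $j$ by a path $vsr_j$, where $s\in V_j$ is a new vertex.

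## 3. String graphs vs. weighted planar graphs: proof of Theorem 4

For disjoint $B,M\subseteq V(H)$, let $H_{B,M}$ be obtained by deleting $B$ and adding a new vertex with neighbourhood $M$.

**Lemma 7.** *Let $t\ge0$ and let $(H,x)$ be optimal. Then $H$ is a triangulation with at least four vertices, $Q(z)\le0$ for every real vector $z$ of sum zero, and*
$$x(N(i))=F+tx_i\quad\text{for all } i. \tag{3}$$
*Suppose that $H_{B,M}$ is planar. If $B=\emptyset$, then $x(M)\le F$. Otherwise,*
$$x(M)-t\,x(B)\le F-\frac1{x(B)}\sum_{\{i,j\}\subseteq B}\big(t+\mathbf 1_{ij\in E(H)}\big)x_ix_j, \tag{4}$$
*with equality only if $H_{B,M}$ is optimal when the new vertex has weight $x(B)$.*

*Proof.* Adding an edge increases $Q$, so $H$ is maximal planar. The statements about $z$ and (3) are the conditions for an interior maximum on the simplex. If $B=\emptyset$, give the new vertex a small weight, renormalize and differentiate, to get $x(M)\le F$. Since $F=Q(x)<1$, this also shows that $H$ has at least four vertices.

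If $B\neq\emptyset$, move the weight $\beta=x(B)$ to the new vertex. By (3), this changes $Q$ by
$$2\beta\big(x(M)-t\beta-F\big)+t\beta^2+Q(x|_B).$$
The change is nonpositive, which is (4). ∎

In particular, every face has weight at most $F$. Applying (3) and (4) to the contraction of an edge $ij$ gives
$$x_i+x_j+x\big(N(i)\cap N(j)\big)\ge F+(t+1)\frac{x_ix_j}{x_i+x_j}. \tag{5}$$

**Lemma 8.** *If $t\ge2$, there is no optimal template.*

*Proof.* Suppose that $(H,x)$ is optimal, and divide all weights by $F$. Now (3) and (5) hold with $1$ in place of $F$, and every face has weight at most $1$. By (2), the total weight is $S\le(t+3)/2$. Number the vertices so that $x_1\ge x_2\ge\cdots$, and put $\delta=1-x_1-x_2$.

Call a neighbour $j$ of $z$ an *ear* of $z$ if $j$ and $z$ have exactly two common neighbours. The set $N(z)$ induces a Hamiltonian outerplanar graph. So every vertex has an ear, and a vertex of degree at least four has two nonadjacent ears.

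*Step 1: $\delta<1/3$, and $12$ is an edge.* Let $z$ be a lightest vertex, $j$ an ear of $z$, and $g,h$ their common neighbours. By (5),
$$x_j+x_g+x_h\ge1+\tfrac{t-1}2x_z>1.$$
Thus $x_1+x_2+x_3>1$ and $\delta<1/3$.

At most two vertices are adjacent to all of $1,2,3$. If $12$ were not an edge, then (3) would give the contradiction
$$3+t<3+t(x_1+x_2+x_3)=\sum_vx_v\,|N(v)\cap\{1,2,3\}|\le2S+2x_3-x_1-x_2\le 3+t.$$

*Step 2: the vertices $1$ and $2$ have at most five common neighbours.* List them as $z_1,\dots,z_k$ in their order around $1$, so that $12z_1$ and $12z_k$ are faces. Let $y_i$ be their weights, and put $\gamma=\sum y_i$ and $\omega=y_1+y_k$. The two faces show that $0<y_1,y_k\le\delta$.

Let $\rho$ be the total weight of the remaining vertices. Each of them lies in a quadrilateral $1z_i2z_{i+1}$, so it has at most two neighbours among the $z_i$, and these are consecutive. Also, $z_iz_j$ can be an edge only if $|i-j|=1$.

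Adding (3) at $1$ and $2$ gives $2\gamma+\rho\ge t+1-(t-1)\delta$. The bound on $S$ gives $\gamma+\rho\le\frac{t+1}2+\delta$. Hence
$$\rho\le(t+1)\delta,\qquad \gamma\ge\frac{t+1}2-t\delta\ge2\delta. \tag{6}$$
Adding (3) at all the $z_i$ gives $k\delta+t\gamma\le2\gamma-\omega+2\rho$. By (6), we get $k\delta+\omega\le6\delta$, so $k\le5$.

*Step 3: $z_1$ and $z_k$ have degree three.* Let $z$ be one of them, $j$ an ear of $z$, and $g,h$ their common neighbours. Since $x_g+x_h\le1-\delta\le1-x_z$, inequality (5) yields $x_j\ge tx_z$. Substituting this back into (5) gives
$$x_j+x_g+x_h\ge1+(t-1)x_z.$$
A second ear, nonadjacent to $j$, would give $x(N(z))\ge1+(2t-1)x_z$, contrary to (3). So $z$ has degree three, and (3) becomes
$$ty_1=y_2-\delta,\qquad ty_k=y_{k-1}-\delta.$$

*Step 4: the contradiction.* Every $y_i$ is at most $Y=(1-\delta)/2$. If $k\le4$, then $\gamma\le2Y+2(Y-\delta)/t$. Together with (6), this says
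$$\tfrac{t(t-1)}2(1-2\delta)\le1-3\delta,$$
which is false.

If $k=5$, add (3) at $z_2$ and $z_4$ to get $2\delta+t(y_2+y_4)\le\omega+2Y+\rho$. Since $y_2+y_4=t\omega+2\delta$, it follows from (6) that $(t^2-1)\omega\le2Y-(t+1)\delta$. Hence
$$\gamma=(t+1)\omega+2\delta+y_3\le\frac{t+1+(t-7)\delta}{2(t-1)}.$$
With (6), this gives $(t+1)(t-2)\le(2t^2-t-7)\delta$. The left side minus the right side is linear in $\delta$. It is nonnegative at $\delta=0$ and equals $(t-1)^2/3$ at $\delta=1/3$. So it is positive for $0<\delta<1/3$, a contradiction. ∎

*Proof of Theorem 4.* We use standard facts about graphons from [L]. Let $\mathcal W$ be the set of graphons in which every non-string graph has induced density zero. It is compact in the cut metric. Since strings can be duplicated, every $n$-vertex string graph is within distance $1/n$ of $\mathcal W$. Put
$$I(W)=\iint \Phi,\qquad \Phi=W\log\frac Wp+(1-W)\log\frac{1-W}q .$$
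Chatterjee and Varadhan [CV] proved that $I$ is lower semicontinuous, and that $G(n,p)$ lies in a closed set $C$ with probability at most $\exp(-(\inf_CI+o(1))\binom n2)$.

A template has $I=b(1-Q)$, and planar templates lie in $\mathcal W$. By compactness, it is enough to prove that every minimizer of $I$ on $\mathcal W$ comes from $\mathcal T_p$ and has $I=c$, and to verify the three final assertions.

For $p=1/2$, this is the theorem of Janson and Uzzell [JU]: the graphons of maximum entropy in $\mathcal W$ are exactly the listed ones, and their entropy is $3/4$. Changing values within $(0,1)$ does not affect membership of $\mathcal W$. So every $W\in\mathcal W$ takes values in $\{0,1\}$ on a set of measure at least $1/4$. For $p>1/2$ we have $a<b$, and hence $I(W)\ge a/4$, with equality only for the template $K_4$.

Let $p<1/2$, and let $W$ be a minimizer. We first reduce to countably many steps, by a continuous version of the analysis of core types in [MT]. We have $W\in\{0,p,1\}$ almost everywhere, and accordingly $\Phi\in\{b,0,a\}$, where $a>b$. Reweighting $[0,1]$ by a density preserves $\mathcal W$. The first and second variations show that every row of $\Phi$ has integral $I(W)>0$, and that $\Phi$ is positive semidefinite.

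A bounded positive semidefinite kernel has finite trace, as one sees by averaging over dyadic partitions. So $\Phi(u,v)=\langle\phi(u),\phi(v)\rangle$ almost everywhere, for a measurable map $\phi$ into $\ell^2$. By continuity, all inner products on the support of the law of $\phi$ lie in $\{0,a,b\}$. This support is therefore discrete and countable, and $W$ is a step function with countably many steps, of weights $x_i>0$.

No step has $\Phi_{ii}=0$, since its row would vanish. So each step is full or hollow. For distinct steps we have $2\Phi_{ij}<\Phi_{ii}+\Phi_{jj}$. Thus $W_{ij}\ne1$, and two hollow steps would have $W_{ij}=p$. The latter is impossible, because the subdivision of $K_5$ would then have positive induced density. So at most one step is hollow.

Let $H$ join the steps with $W_{ij}=p$. Replace the hollow vertex, if there is one, by any finite number of nonadjacent copies. Every finite subgraph of the resulting graph is planar by Lemma 6. Indeed, its standard model, with the copies as individual roots, has positive induced density in $W$. Consequently $Q(x)\le F$, and minimality gives $Q(x)=F$ and $I(W)=c$.

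The row integrals now give (3) at full vertices, and $x(N(i))=F$ at a hollow vertex. By (2) and (3), every full vertex satisfies
$$x_i\le\frac{1-F}{1+t}\le\frac F2. \tag{7}$$
If $H$ is finite with no hollow vertex, it is an optimal template, and Lemma 8 gives $t<2$.

Otherwise, we claim that two full vertices have total weight at least $F$. A hollow vertex has at most two neighbours, since $K_{3,3}$ is not planar, so the claim holds if there is one. If $H$ is infinite with no hollow vertex, take a finite set $U$ of weight at least $1-\epsilon$. Some vertex has at most two neighbours in $U$. By (3), the two heaviest vertices have total weight at least $F-\epsilon$, and $\epsilon$ is arbitrary.

Thus (7) holds with equality throughout for two vertices $u,v$. They are adjacent to all other vertices, and $F=2/(t+3)$, so $t\ge2$ by (2). In $H-u-v$, the hollow vertex is isolated, all degrees are at most two, and every full vertex $i$ has neighbours of total weight $tx_i$. If there is such a full vertex, take a heaviest one. Its component is $2$-regular and has constant weights, so it is a finite cycle. Together with $u$ and $v$, this cycle forms a nonplanar graph, a contradiction. Hence $W$ comes from the split template. ∎

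**Lemma 9.** *If $p_1<p<1/2$, every optimal template has $H=K_5^-$, and all its faces have weight less than $F$. If $p<p_1$, no optimal template has $H=K_4$ or $H=K_5^-$.*

*Proof.* Let $t>0$. By (3), an optimal $K_4$ has equal weights, and its faces have weight $3/4>(3-t)/4=F$. So $K_4$ is not optimal.

An optimal $K_5^-$ has weights $(1-F)/(1+t)$ and $(1-F)/(2+t)$ on its vertices of degree four and three, respectively. The complement of a face consists of one vertex of each kind. So the faces have weight less than $F$ if $t^2+t<1$, and more than $F$ if $t^2+t>1$. This proves the second assertion.

Now let $p_1<p<1/2$. The four-vertex path has an eigenvector of sum zero with eigenvalue $(\sqrt5-1)/2>t$. By Lemma 7, an optimal $H$ has no such induced path. A connected graph without this induced path is a join of two graphs, and a Hamiltonian outerplanar join on at least five vertices is a fan, which does contain one. Applying this to neighbourhoods shows that $H$ has maximum degree at most four. So $H$ is $K_5^-$ or the octahedron. At the stationary weights, the values of $1/(1-Q)$ for these two graphs are $\frac3{1+t}+\frac2{2+t}$ and $\frac6{2+t}$. The first is larger. ∎

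## 4. Strengthening Theorem 4 above the threshold

In this section we prove Theorem 2. Fix $p>p_0$ and an optimal template $(H,x)$. Choose $\epsilon$ small in terms of these, then $\theta$, and then $\eta$. Let $G$ be a string graph with an $\eta$-close partition.

A vertex is *dense* on a set if it has fewer than $\theta n$ non-neighbours there. It is *sparse* on the set if it has fewer than $\theta n$ neighbours there, and *mixed* otherwise. Its *type* is $(B,M)$, where $B$ and $M$ index the parts on which it is dense and mixed, respectively. Its *gain* is $g=x(M)-tx(B)$.

The *tight* types are $(\{i\},N(i))$, called type $i$, and $(\emptyset,f)$ for a face $f$ of weight $F$, called type $f$. They have gain $F$. Let $H^+$ be the planar graph obtained by adding a vertex of degree three in each face of weight $F$. Its vertices correspond to the tight types.

**Lemma 10.** *Every vertex of $G$ has a tight type or has gain less than $F$.*

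*Proof.* Let $v$ have type $(B,M)$. Take the standard model of $H-B$ among the non-neighbours of $v$, and attach $v$ to each member of $M$. Lemma 5(i) provides this configuration, so $H_{B,M}$ is planar by Lemma 6.

If $t<0$, then $H=K_4$ and $|M|\le3$. So $g=(|M|-t|B|)/4$ is less than $F=(3-t)/4$ unless $|M|=3$ and $|B|=1$.

If $t\ge0$, Lemma 7 gives $g\le F$. Suppose that equality holds.

- If $B=\emptyset$, then $M$ lies in a face and has weight $F$, so it is that face.
- If $B=\{i\}$, then $H_{B,M}$ is optimal with the same weights. Equation (3) at the other vertices gives $M=N(i)$.
- If $|B|\ge2$, then (4) forces $t=0$ and $B$ to be independent. So $H=K_5^-$ and $B=\{i,j\}$ is its non-edge. Take the standard model of $H$ with $v$ adjacent to exactly its vertices in $V_i\cup V_j$, and add the path $r_ivr_j$. This contradicts Lemma 6 for $K_5$. ∎

A *bad set* is either a single vertex of gain less than $F$, or a pair of tight vertices with the following defect: in some part, an adjacency pattern to the pair that their types permit occurs on fewer than $\theta n$ vertices. A pattern is *permitted* if it requires adjacency to the members that are dense on the part, and non-adjacency to those that are sparse on it. The absence of bad pairs plays the role of versatility in [PRY].

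**Lemma 11.** *If there is no bad set, the types form a cover of $G$ modelled on $H^+$.*

*Proof.* Suppose that a pair $u,v$ violates this. By Lemma 5(i), we can build the models below with any permitted adjacencies to $u$ and $v$. We make every model vertex nonadjacent to $u$ and to $v$, except where a path or a type requires an edge. In each case, Lemma 6 is contradicted.

Suppose first that $uv$ is an edge, but their types are distinct and nonadjacent in $H^+$.

- For types $i,j\in V(H)$, add the path $r_iuvr_j$ to the standard model. This models $H+ij$.
- If $u$ has type $f$ and $v$ has type $j\notin f$, attach $u$ to the three vertices of $f$ and add the path $uvr_j$.
- If $u,v$ have different face types $f,f'$, choose $j\in f'\setminus f$. Attach $u$ to the vertices of $f$ and add a path $uvsr_j$ with $s\in V_j$.

The last two cases model $H$ with a new vertex of degree four. Since $H$ is a triangulation, all three modelled graphs have too many edges to be planar.

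Suppose next that $u,v$ are nonadjacent and have the same type.

- For type $i$, take the standard model of $H-i$, attach both $u$ and $v$ to all of $N(i)$, and add a path $uwv$ with $w\in V_i$. This models a graph with one more vertex and at least four more edges than $H$.
- For type $f$, attach both $u$ and $v$ to all of $f$. Contracting the connected graph $H-f$ gives a $K_{3,3}$ minor. ∎

*Proof of Theorem 2.* Apply Theorem 4 with the numbers $\eta$ chosen above. It gives finitely many templates. Let $k(p)$ be the largest order of their graphs $H^+$, and let $Z_n^*$ be the probability that $G(n,p)$ has a planar cover with at most $k(p)$ cliques. Let $Y_n$ be the probability that $G(n,p)$ is a string graph having a close partition with a bad set. By Lemma 11,
$$Z_n\le Z_n^*+Y_n+e^{-\Omega(n^2)}Z_n. \tag{8}$$
We bound $Y_n$ by the inductive method of Kleitman and Rothschild [KR].

Fix a set $S$ of one or two vertices, together with the graph and the partition outside $S$. A vertex of $S$ has a given type of gain $g$ with probability at most $\exp(-b(1-g)n+\zeta n)$, where $\zeta\to0$ as $\theta\to0$. This uses only its edges to the parts on which it is not mixed. If $S$ is a bad pair, then in some part a pattern on its mixed members occurs fewer than $3\theta n$ times. This event involves other edges and has probability $e^{-\Omega(n)}$, uniformly for small $\theta$.

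So $S$ is bad with probability at most $e^{-c|S|n-3\epsilon n}$. Summing over $S$, and over partitions by Lemma 5(ii), we obtain
$$Y_n\le e^{-\epsilon n}\big(e^{-cn}Z_{n-1}+e^{-2cn}Z_{n-2}\big), \tag{9}$$
where $\epsilon$ is now the smallest value used for our templates.

By (1), a $1-o(1)$ proportion of $Z^*_{n-1}$ comes from graphs with a cover whose proportions $x'$ satisfy $Q(x')\ge F-o(1)$. A new vertex can be added to part $i$ of such a cover with probability $\exp(-b(1+tx'_i-x'(N(i)))(n-1))$. Averaging over $i$ with weights $x'_i$ shows that, for some $i$, this is at least $e^{-cn-o(n)}$. Thus
$$Z_n^*\ge e^{-cn-o(n)}Z_{n-1}^*.$$
For $R_n=Z_n/Z_n^*$, inequalities (8) and (9) now give
$$(1-o(1))R_n\le1+e^{-\epsilon n/2}(R_{n-1}+R_{n-2}).$$
So $R_n$ is bounded, and (9) yields $Y_n=O(e^{-\epsilon n/2}Z_n)$. Hence, w.e.h.p., the types cover $G_{n,p}$ as in Lemma 11. This proves (a).

For (b), we have $H^+=K_4$ if $p>1/2$. We have $H^+=K_5^-$ if $p_1<p<1/2$, by Lemma 9, and also if $p=1/2$ and $H=K_5^-$.

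It remains to consider $p=1/2$ and $H=K_4$. By closeness, at most $\theta n$ vertices have a face type, so there are at most $4^n2^{n/8}$ possible covers. By Turán's theorem, each cover leaves at most $3n^2/8$ pairs undetermined. On the other hand, apply Lemma 5(iii) to $K_5^-$ with weights $\frac14,\frac14,\frac14,\frac18,\frac18$. It gives at least $4^n2^{n/4-o(n)}2^{3n^2/8}$ string graphs. So the case $H=K_4$ is exponentially unlikely.

If the four sets in (b) have sizes $n_i$, the cover leaves $\frac38n^2-\frac12\sum(n_i-n/4)^2$ pairs undetermined. There are only $5^n$ covers, and the size estimate follows.

For (c), let $p<p_1$. By Lemma 9, the maximum of $Q$ over nonnegative weightings of $K_5^-$ is less than $F$. By (1), $G_{n,p}$ is canonical with probability $e^{-\Omega(n^2)}$.

Finally, the maximum of $Q$ over planar templates with at most $k$ vertices is continuous in $t$. At $t=2$ it is less than $2/5$, by Lemma 8 and Theorem 4. By (2), it remains below $F$ for $t$ near $2$, and (1) applies again. ∎

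## 5. Completing the proof of Theorem 1

It remains to prove Theorem 3. Fix $p<p_0$ and put $\lambda=p/q<1$.

An ordering of a graph is *umbrella-free* if, whenever $u<w<v$ and $uv$ is an edge, $w$ is adjacent to $u$ or $v$. Such orderings are exactly the linear extensions of the partial orders with this incomparability graph. Let $\operatorname{ord}(D)$ be their number for a graph $D$.

An *$L$-slicing* of $D$ is an ordered partition obtained by cutting such an ordering into $L$ intervals of fixed, nearly equal lengths. Let $\kappa_L(D)$ be the number of $L$-slicings. Sums over $D$ below run over incomparability graphs on $[m]$. Put $\Lambda_m=\sum_D\lambda^{e(D)}$.

We use the following fact from [KGK]; see also [JU, Theorem 1.1].

> (S) If the vertex set of a graph splits into two cliques and a set inducing an incomparability graph, then it is a string graph.

The next three lemmas are proved in the appendix. In them, $m$ is sufficiently large.

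**Lemma 12.** *For every $p<p_0$ there is a constant $C$ such that $\sum_D\lambda^{e(D)}\operatorname{ord}(D)\le C^mm!$.*

**Lemma 13.** *Given $K$, $L\ge 2$ and $\zeta>0$, there is $\xi>0$ such that every $D$ with $e(D)\le Km$ satisfies $\kappa_L(D)\le e^{\zeta m}$ or $\operatorname{ord}(D)\ge m^{\xi m}$.*

**Lemma 14.** *Given $K$ and an incomparability graph $J$, there is $\epsilon_J>0$ such that the graphs $D$ with at most $Km$ edges and no induced $J$ contribute at most $e^{-\epsilon_Jm}\Lambda_m$ to $\Lambda_m$.*

Paths show that $\Lambda_m\ge\lambda^{m-1}m!/2$. Applying Lemma 12 to a slightly larger $p$, we can therefore fix $\delta>0$ and $K$ such that
$$\sum_{e(D)>Km}(e^\delta\lambda)^{e(D)}\operatorname{ord}(D)\le e^{-m}\Lambda_m. \tag{10}$$
Choose $\zeta$ small in terms of $p,\delta,K,J$, then $L$ large, and then $\theta$ small. The words dense and mixed have the same meaning as in Section 4.

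### Removing exceptional vertices

By Theorem 4, with probability $1-O(e^{-n})$, the graph $G=G_{n,p}$ has a partition $(V_0,V_1,V_2)$ that is $o(1)$-close to the split template, where $V_0$ is the hollow part.

Put $\alpha=p^{20}/2$. A set $S$ of at most $20$ vertices is *deficient* on a set $U$ if some adjacency pattern to $S$ occurs on fewer than $\alpha|U|$ vertices of $U$. With the same error probability, we may assume the following.

> (R) If $U\subseteq V_j$ has size $\Omega(n)$, then every family of disjoint sets outside $V_j$ that are deficient on $U$ has $o(n)$ members.

To see this, fix $\beta>0$, and consider the event that there are $\beta n$ such sets with $|U|\ge\beta n$. There are $e^{O(n\log n)}$ choices for the partition and the sets. In $G(n,p)$, the edges inside the parts are as closeness requires with probability at most $e^{-(c+o(1))\binom n2}$. Independently, all the sets are deficient with probability $e^{-\Omega(n^2)}$. So the event has probability $e^{-\Omega(n^2)}Z_n$. Now let $\beta\to0$ slowly.

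Give a vertex *class* $1$ if it is dense on $V_1$, class $2$ if it is dense on $V_2$ but not on $V_1$, and class $0$ otherwise. In this section, a *bad set* is one of the following:

- (B1) a set deficient on $V_i$, for $i=1$ or $2$, none of whose members is dense on $V_i$;
- (B2) a vertex dense on both $V_1$ and $V_2$;
- (B3) a vertex of class $0$ with more than $|V_0|/100$ neighbours in $V_0$.

By closeness, all but $o(n)$ vertices of $V_i$ have class $i$ and satisfy neither (B2) nor (B3). Take a maximal family of disjoint bad sets, and let $X_1$ be its union. By (R), $|X_1|=o(n)$. Call the other vertices *good*. Since $\theta$ is much smaller than $\alpha$, we have:

> (G) Given $i\in\{1,2\}$ and at most $20$ good vertices, there is a further good vertex of class $i$ that is adjacent to those of class $i$ and has any prescribed adjacencies to the others.

### Ordering the sparse part

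Let $A$ be the set of good vertices of class $0$. Fix a representation of $G$ by polygonal strings, and mark a point on each string.

Let $u,u',v,v'\in A$ be distinct, with $\{u,u'\}$ anticomplete to $\{v,v'\}$. For $i\in\{1,2\}$, an *$i$-link* for $uu'$ is a path from $u$ to $u'$ that is anticomplete to $\{v,v'\}$ and whose interior consists of one or two good vertices of class $i$. Links exist by (G).

Trace a $1$-link and a $2$-link by curves within their strings, joining the marked points of $u$ and $u'$. Let $\ell(uu';vv')$ be the sum, modulo $2$, of the winding numbers of the resulting closed curve around the marked points of $v$ and $v'$.

This number does not depend on the choices. Indeed, two curves tracing $i$-links form a closed curve. By (G), there is a path from $v$ to $v'$, through vertices of class $3-i$, that is anticomplete to both links. So this closed curve has equal winding numbers around the two marked points.

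We need three properties of $\ell$.

- (L1) If some path of $G$ from $v$ to $v'$ is anticomplete to a $1$-link and a $2$-link for $uu'$, then $\ell(uu';vv')=0$. In particular, this holds if $vv'$ is an edge.
- (L2) $\ell(uu';vv')+\ell(uu';v'v'')=\ell(uu';vv'')$ whenever all three terms are defined.
- (L3) Every independent set $S\subseteq A$ with $4\le|S|\le7$ has a cyclic order, unique up to reversal, in which $\ell(uu';vv')=1$ exactly when the chords $uu'$ and $vv'$ cross.

The first is immediate. For the second, use links that are anticomplete to all of $v,v',v''$.

For (L3), use (G) to choose anticomplete cliques $\{s^1_u:u\in S\}$ and $\{s^2_u:u\in S\}$, of classes $1$ and $2$, such that $u$ is the only neighbour of $s^i_u$ in $S$. The strings of the two cliques form two disjoint connected sets. One component of the complement of their union in the sphere is an annulus bordering both sets. The string of each $u\in S$ contains an arc crossing this annulus from $s^1_u$ to $s^2_u$. These arcs are disjoint, so they have a cyclic order.

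We may compute $\ell(uu';vv')$ with the closed curve formed by the arcs of $u,u'$ and two curves in the strings of $s^1_u,s^1_{u'}$ and of $s^2_u,s^2_{u'}$. This curve misses the strings of $v,v'$, and meets the annulus only in the two arcs. This gives (L3). Uniqueness holds because the crossing relation determines a cyclic order up to reversal.

The average degree $\bar d$ of $G[A]$ is $o(n)$. Choose pairwise nonadjacent $o_1,o_2,o_3\in A$ of degree at most $2\bar d$ in $G[A]$. Let $X_2$ be the union of their closed neighbourhoods in $A$. Put $D=G[A\setminus X_2]$ and $m=|V(D)|$.

We have $|X_2|\le6\bar d+3$. By (B3), all degrees in $G[A]$ are at most $|A|/50$, so $\bar d|A|/2\le e(D)+|X_2||A|/50$. Consequently,
$$|X_2|\le18e(D)/m+9. \tag{11}$$

For nonadjacent $u,v\in V(D)$, orient the cyclic order of $\{o_1,o_2,o_3,u,v\}$ so that $o_1,o_2,o_3$ appear in this order. Write $u\prec v$ if $u$ precedes $v$ when we start from $o_1$.

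This relation is transitive. Let $u\prec v\prec w$. If $u,w$ are nonadjacent, apply (L3) to the six vertices. If they are adjacent, (L1) and (L2) give $\ell(zz';uy)=\ell(zz';wy)$ for all distinct $y,z,z'\in\{o_1,o_2,o_3,v\}$. Then $u$ and $w$ occupy the same gap in the cyclic order of these four vertices, which contradicts $u\prec v\prec w$.

Thus $D$ is the incomparability graph of $\prec$. By (L3),
$$d_1\prec d_2\prec d_3\prec d_4\quad\Longrightarrow\quad\ell(d_1d_3;d_2d_4)=1. \tag{12}$$
Fix an $L$-slicing obtained from a linear extension of $\prec$.

**Lemma 15.** *(a) Every vertex of class $0$ is mixed on at most three slices.*

*(b) Let $u,v$ be nonadjacent good vertices of the same class $i\in\{1,2\}$. At most three slices contain both $\theta n$ vertices of $N(u)\setminus N(v)$ and $\theta n$ vertices of $N(v)\setminus N(u)$.*

*Proof.* (a) Suppose that $v$ has class $0$ and is mixed on four slices. It has at least $\theta n$ non-neighbours in each of $V_1$ and $V_2$. By Lemma 5(i), we can choose pairwise nonadjacent $d_1\prec\dots\prec d_4$ in these slices, with $v$ adjacent to exactly $d_2$ and $d_4$, together with a $1$-link and a $2$-link for $d_1d_3$ that are anticomplete to $v$. The path $d_2vd_4$ now contradicts (L1) and (12).

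(b) Given four such slices, choose $d_1\prec\dots\prec d_4$ in them with $d_1,d_3\in N(u)\setminus N(v)$ and $d_2,d_4\in N(v)\setminus N(u)$. Then $d_1ud_3$ is an $i$-link anticomplete to the path $d_2vd_4$. By (G), there is also such a $(3-i)$-link. Again (L1) contradicts (12). ∎

Take a maximal family of disjoint pairs as in Lemma 15(b), and let $X_3$ be its union. Each pair is deficient on the intersection of some slice with $V_0$, so $|X_3|=o(n)$ by (R). The remaining good vertices of classes $1$ and $2$ form cliques $A_1$ and $A_2$, of sizes $n_i=(1+o(1))n/(t+3)$.

Put $X=X_1\cup X_2\cup X_3$ and $r=|X|=o(n)$. Let $s$ be the total number of sets in our two maximal families. By (11),
$$r\le20s+18e(D)/m+9. \tag{13}$$

### The count

Fix $A_1,A_2,X$, the graph $D$ and its slicing. Fix also the classes of the vertices of $X$ and the two families, for which there are $e^{O(r\log n)}$ choices. We bound the probability in $G(n,p)$ of the edges leaving $X$. Note that $an_i$ and $bm$ are both $(c+o(1))n$.

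A vertex of class $i\in\{1,2\}$ misses at most $2\theta n$ vertices of $A_i$. This has probability at most $e^{-(c-\zeta/2)n}$. By Lemma 15(a), a vertex of class $0$ has at most $e^{\zeta n/4}$ possible neighbourhoods in $D$. Each has probability at most $q^m$, so the same bound holds.

Each set in the two families costs an additional factor $e^{-\epsilon n}$, where $\epsilon>0$ depends only on $p$:

- For (B1), use the edges from the set to $A_i$ and Chernoff's inequality.
- For (B2), use the edges to $A_2$.
- For (B3), each possible neighbourhood has probability at most $q^m\lambda^{m/200}$.
- For a pair in $X_3$, use its edges to $D$. By Lemma 15(b), their probability is at most $(1-pq)^{m/2}$.

In the first, second and fourth cases, these edges were not used before. Altogether, including the choices made on $X$, we obtain the factor $e^{-(c-\zeta)nr-\epsilon ns}$.

Put
$$\Pi=\binom{n}{n_1+r,\,n_2,\,m}\,p^{\binom{n_1+r}2+\binom{n_2}2}q^{\binom m2}.$$
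We have $\binom{n_1+r}r\le n^r$ and $p^{\binom{n_1}2-\binom{n_1+r}2}=e^{(c+o(1))nr}$. So the graphs with given $n_1,n_2,m,r,s$, and with $D$ in a given isomorphism-closed family $\mathcal D$, have total probability at most
$$\Pi\, e^{2\zeta nr-\epsilon ns}\sum_{D\in\mathcal D}\lambda^{e(D)}\kappa_L(D),$$
where only graphs $D$ satisfying (13) need be included.

On the other hand, (S), (10) and Lemma 5(iii) give $Z_n\ge e^{-o(n)}\Pi\Lambda_m$. Using (13) and $m\ge n/2$, we see that the conditional probability is at most
$$e^{19\zeta n-\epsilon ns/2}\,\frac1{\Lambda_m}\sum_{D\in\mathcal D}(e^{72\zeta}\lambda)^{e(D)}\kappa_L(D). \tag{14}$$

Since $\kappa_L\le\operatorname{ord}$, inequality (10) shows that the graphs with $e(D)>Km$ make an exponentially small contribution to (14). The same holds for those with $e(D)\le Km$ and $\operatorname{ord}(D)\ge m^{\xi m}$, by Lemma 12 and the bound $\kappa_L\le L^m$.

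By Lemma 13, the remaining contribution is at most
$$e^{(20+72K)\zeta n-\epsilon ns/2}\,\frac1{\Lambda_m}\sum_{D\in\mathcal D,\ e(D)\le Km}\lambda^{e(D)}.$$
This is exponentially small if $s\ge1$. By Lemma 14, it is also exponentially small if $\mathcal D$ consists of the graphs with no induced $J$.

There are only polynomially many choices of the parameters. So w.e.h.p. we have $s=0$ and $e(D)\le Km$, and $D$ contains an induced $J$. In that case $X=X_2$ has bounded size by (11), and the partition $(A_1,A_2,A)$ is as required. This proves Theorem 3, and with it Theorem 1. ∎

## A. Appendix

### A.1. Proof of Lemma 5

Part (i) is the induced counting lemma for the cut norm; see [L, Chapter 10].

For (ii), take two such restrictions $(V_i)$ and $(V'_i)$. Suppose that $V'_j$ meets both $V_i$ and $V_l$, where $i\ne l$, in at least $\eta^{1/3}n$ vertices. Comparing densities gives $W_{ii}=W_{ll}=W_{il}=W_{jj}$. This is impossible, since $W_{il}\neq1$ and at most one vertex is hollow. So each $V'_j$ lies in a single $V_i$, apart from $O(\eta^{1/3}n)$ vertices. For fixed $(V'_i)$ and small $\eta$, this leaves at most $e^{\zeta n}$ choices for $(V_i)$.

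For (iii), condition on a fixed partition having the stated properties. By Chernoff's inequality, it is $o(1)$-close with probability $1-o(1)$. By (ii), each graph has only $e^{o(n)}$ such close partitions. ∎

### A.2. Proof of Lemma 12

Let $h_m(\lambda)$ be the sum of $\lambda^{e(D)}$ over graphs on $[m]$ whose natural order is umbrella-free. We must prove that $h_m(\lambda)\le C^m$. With $h_0=1$, it suffices to show that $h_m\le C\max_{k<m}h_k$.

Let $\lambda_0=p_0/(1-p_0)$ and $\sigma=\log(\lambda_0/\lambda)>0$. Add two cliques of size $\lfloor k/3\rfloor$ to a graph counted by $h_k$. By (S), at $p=p_0$ we obtain
$$Z_n\ge e^{-(c+o(1))\binom n2}h_k(\lambda_0),\qquad n=k+2\lfloor k/3\rfloor.$$
Theorem 4 therefore gives
$$h_k(\lambda_0)\le e^{o(k^2)}. \tag{15}$$

Choose $\delta$ small, then $\xi$ small, then $j_0$ large, and finally $d_0$ large. These constants are local to this proof. Given $D$, choose a vertex $v$ maximizing $\deg(v)-\sqrt v$, and put $d=\deg v$. Then
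$$v\le(d+1)^2,\qquad \deg u\le d+\sqrt{|u-v|}\quad\text{for all }u.$$
Since the order is umbrella-free, every edge $uu'$ has length $|u-u'|\le\deg u+\deg u'$.

If $d\le d_0$, then $v$ and its neighbours lie in a bounded initial interval. Deleting $v$ shows that these graphs contribute $O(h_{m-1})$.

Let $d>d_0$, and put $I_j=[v-3jd,v+3jd]\cap[m]$. Every edge meeting $I_{j_0}$ has length at most $3d$. There are two cases.

*Case 1: $e(I_1)<\delta d^2$.* If $u<w<v$, where $u\in N(v)$ and $w\notin N(v)$, then $uw$ is an edge. So the adjacency sequence of $v$ on the left half of $I_1$ has fewer than $\delta d^2$ inversions. A binary sequence that differs from its sorted version in $2i$ places has at least $i^2$ inversions. Hence our sequence differs from a monotone one in at most $2\sqrt\delta\,d$ places. The same holds on the right.

For small $\delta$, there are therefore at most $\lambda^{-d/2}$ choices for $N(v)$. Deleting $v$ shows that this case contributes at most
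$$\sum_d(d+1)^2\lambda^{d/2}h_{m-1}=O(h_{m-1}).$$

*Case 2: $e(I_1)\ge\delta d^2$.* Since $e(I_j)=O(j^2d^2)$, some $j\le j_0$ satisfies $e(I_{j+1})\le(1+\xi)e(I_j)$. Put $f=e(I_j)\ge\delta d^2$.

At most $\xi f$ edges leave $I_j$, and they are chosen from at most $18d^2\le18f/\delta$ pairs. For small $\xi$, there are at most $e^{\sigma f/3}$ ways to choose them. By (15), the possible graphs on $I_j$ with $f$ edges have total weight at most $e^{-\sigma f+o(d^2)}\le e^{-2\sigma f/3}$. Deleting $I_j$ shows that this case contributes at most
$$\sum_d(d+1)^2j_0\sum_{f\ge\delta d^2}e^{-\sigma f/3}\,\max_{k<m}h_k=O\Big(\max_{k<m}h_k\Big).\qquad∎$$

### A.3. Proof of Lemma 13

Given a slicing and an ordering that produces it, let $Y$ consist of the vertices of degree greater than $\sqrt m$ and those within distance $2\sqrt m$ of a cut. Then $|Y|=O(\sqrt m)$. Every edge of $D-Y$ has length at most $2\sqrt m$, so every component of $D-Y$ lies in one slice.

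Put $\beta=\zeta/(2\log L)$. If $D-Y$ has at most $\beta m$ components for every slicing, then
$$\kappa_L(D)\le m^{O(\sqrt m)}L^{\beta m}\le e^{\zeta m}.$$

Otherwise, fix $Y$ with more than $\beta m$ components, and a partial order with incomparability graph $D$. The components of $D-Y$ are linearly ordered by it. If $y\in Y$ has neighbours in two components, then transitivity shows that it is adjacent to every vertex of each component between them.

Thus all but $2|Y|$ components have the property that their vertices share the same neighbourhood in $Y$, and only $O(|Y|+1)$ such neighbourhoods occur. At least $\beta m/3$ of these components have at most $2/\beta$ vertices. They fall into $O(\sqrt m)$ classes according to isomorphism type and neighbourhood in $Y$. Permuting the components within classes gives $m^{\Omega(m)}$ automorphisms. Finally, $\operatorname{ord}(D)\ge|\operatorname{Aut}D|$. ∎

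### A.4. Proof of Lemma 14

This is a pattern argument in the style of Kesten [Ke] and of McDiarmid, Steger and Welsh [MSW]. By adding a universal vertex, we may assume that $J$ is connected. Let $j=|V(J)|$. All implied constants below depend only on $K$, $J$ and $p$.

Let $D$ have at most $Km$ edges and no induced $J$. Cut an umbrella-free ordering into groups of $j$ consecutive vertices, ignoring a remainder. At least $m/(3j)$ groups have degree sum at most $4Kj$. Choose $l=\lfloor\xi m\rfloor$ of them, where $\xi$ is a small constant.

Contract each chosen group to one vertex, and then substitute a copy of $J$ for that vertex, on the original labels. Both operations preserve the existence of an umbrella-free ordering. In the resulting graph $D'$, the vertices of the chosen groups have degree at most $\Delta=4Kj^2+j$, and $e(D')\le e(D)+O(l)$.

We bound the number of ways in which a given $D'$ can arise. Call a set *suspect* if it induces $J$ in $D'$ and all its vertices have degree at most $\Delta$. Each chosen group is suspect. Each suspect set meets a chosen group, because $D$ has no induced $J$. As $J$ is connected, each vertex lies in only $O(1)$ suspect sets. So there are $O(l)$ suspect sets, and $2^{O(l)}$ choices for the groups.

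Given the groups, $D$ is recovered by changing pairs inside them and deleting some edges incident with them. There are $2^{O(l)}$ ways to do this. Therefore the total weight $\Lambda'$ of the graphs in the lemma satisfies
$$\binom{\lceil m/(3j)\rceil}{l}\Lambda'\le C^l\Lambda_m$$
for a constant $C$ independent of $\xi$. The binomial coefficient is at least $(3j\xi)^{-l}$. Taking $\xi$ small gives $\Lambda'\le e^{-l}\Lambda_m$. ∎

## References

- [BT] B. Bollobás, A. Thomason, The structure of hereditary properties and colourings of random graphs, *Combinatorica* 20 (2000).
- [CV] S. Chatterjee, S. R. S. Varadhan, The large deviation principle for the Erdős–Rényi random graph, *European J. Combin.* 32 (2011).
- [D] D. Dhar, Entropy and phase transitions in partially ordered sets, *J. Math. Phys.* 19 (1978).
- [F] J. Fox, A bipartite analogue of Dilworth's theorem, *Order* 23 (2006).
- [FPT] J. Fox, J. Pach, Cs. D. Tóth, Turán-type results for partial orders and intersection graphs of convex sets, *Israel J. Math.* 178 (2010).
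- [JU] S. Janson, A. J. Uzzell, On string graph limits and the structure of a typical string graph, *J. Graph Theory* 84 (2017); arXiv:1403.2911.
- [Ke] H. Kesten, On the number of self-avoiding walks, *J. Math. Phys.* 4 (1963).
- [KGK] J. Kratochvíl, M. Goljan, P. Kučera, *String Graphs*, Academia, Prague, 1986.
- [KK] J. Kratochvíl, A. Kuběna, On intersection representations of co-planar graphs, *Discrete Math.* 178 (1998).
- [KR] D. J. Kleitman, B. L. Rothschild, Asymptotic enumeration of partial orders on a finite set, *Trans. Amer. Math. Soc.* 205 (1975).
- [L] L. Lovász, *Large Networks and Graph Limits*, Amer. Math. Soc., 2012.
- [MSW] C. McDiarmid, A. Steger, D. J. A. Welsh, Random planar graphs, *J. Combin. Theory Ser. B* 93 (2005).
- [MT] E. Marchant, A. Thomason, The structure of hereditary properties and 2-coloured multigraphs, *Combinatorica* 31 (2011).
- [NY] S. Norin, Y. Yuditsky, Typical structure of hereditary graph families. I. Apex-free families, arXiv:2007.00686.
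- [P] S. van der Poel, Excluding an induced star in dense random graphs, arXiv:2606.22661.
- [PP] W. Perkins, S. van der Poel, The typical structure of dense claw-free graphs, arXiv:2501.17816.
- [PRY] J. Pach, B. Reed, Y. Yuditsky, Almost all string graphs are intersection graphs of plane convex sets, SoCG 2018; arXiv:1803.06710.
- [PST] H. J. Prömel, A. Steger, A. Taraz, Phase transitions in the evolution of partial orders, *J. Combin. Theory Ser. A* 94 (2001).
- [PT] J. Pach, G. Tóth, How many ways can one draw a graph?, *Combinatorica* 26 (2006).
- [T] W. T. Tutte, Toward a theory of crossing numbers, *J. Combin. Theory* 8 (1970).
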